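# Complete depletion of a spin-orbit coupled Bose-Einstein condensate after a Raman quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time limit of the self-consistent Bogoliubov dynamics of a Bose gas with Raman-induced spin-orbit coupling and SU(2)-invariant repulsion. Finite-time numerics has suggested that a quench of the Rabi frequency leads to a weakly depleted condensate described by a generalized Gibbs ensemble. We prove that the outcome is different whenever the quench starts or ends in the double-well regime. For every interaction strength and every nonzero quench amplitude, the condensate fraction tends to zero and is square integrable in time, and the momentum distribution converges without time averaging. In the dilute limit, a finite fraction of the atoms leaves the condensate in a time of order $\ln(1/g)$, where $g$ is the interaction constant. When the condensate instead remains at the band minimum, we prove that the two-branch generalized Gibbs ensemble describes the time-averaged gas for $1\ll t\ll1/g$.

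## I. Introduction

Quantum quenches in cold atomic gases provide direct access to the steady states of isolated many-body systems [1]. For a Bose-Einstein condensate (BEC), a common description is the self-consistent Bogoliubov theory, in which the condensate density is updated at each instant by number conservation. Yin and Radzihovsky [2] applied it to interaction quenches, and found in an adiabatic approximation that a deep quench destroys the condensate. Kain and Ling [3] retained the nonadiabatic terms. They found a surviving condensate, with a time-averaged momentum distribution given by a generalized Gibbs ensemble (GGE) [4].

Deng, Zhang, Yi and Guo [5] extended this approach to Raman-induced spin-orbit coupling (SOC) [6]. From numerical evolution they concluded that the gas typically reaches a steady state with a finite condensate fraction and a two-branch GGE. They also reported that the depletion stays small when the Rabi frequency is quenched across the critical value $4E_r$.

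Other work has identified instabilities of spin-orbit coupled condensates. These include the negative-mass instability [7,8], the decay of excited dressed states [9], and parametric resonances following a quench of the Raman phase [10]. Spin relaxation after a Raman quench has also been measured [11]. These results do not decide the fate of the self-consistent dynamics. Depletion weakens the mean field and makes it time dependent, which could in principle arrest an instability and leave a stationary or oscillating condensate.

In this work, we prove that no such arrest occurs. We give a kinematic condition under which the condensate fraction tends to zero at every interaction strength. At zero detuning it covers all Raman quenches that start or end below $4E_r$. To our knowledge, this is the first determination of the infinite-time behavior of these nonlinear equations with SOC. We also establish a time window in which the GGE of Ref. [5] does hold.

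Our method treats the transverse kinetic energy as the spectral parameter of a Dirac-type equation, in which time plays the role of position. We adapt three known tools: Remling's theorem on reflectionless limits [12,13] (see Ref. [14] for a discrete matrix version), Landau's theorem on Laplace transforms of positive functions [15], and the nonlinear Plancherel identity [16]. The versions we need are proved here.

Section II defines the model, and Sec. III presents the results on depletion. Section IV treats the GGE, and Sec. V concludes. The longer proofs are in the Appendices.

## II. Model

We set $\hbar=2m=k_r=1$, so that the recoil energy is $E_r=1$. After the quench, the single-particle Hamiltonian in three dimensions is

$$h(\mathbf p)=p^2+(2p_x+\delta/2)\sigma_z+\tfrac12\Omega\sigma_x,\qquad\Omega>0.\tag{1}$$

Its helicity branches have energies $p_\perp^2+\varepsilon_\pm(p_x)$, with

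$$\varepsilon_\pm(p)=p^2\pm\sqrt{(2p+\delta/2)^2+\Omega^2/4}.\tag{2}$$

The eigenvectors are $\phi_+=(\cos\vartheta,\sin\vartheta)^T$ and $\phi_-=(-\sin\vartheta,\cos\vartheta)^T$, where $\cot2\vartheta(p)=(4p+\delta)/\Omega$ and $0<\vartheta<\pi/2$. The interaction is SU(2) invariant, with post-quench strength $g>0$.

The initial condensate is a plane wave with momentum $q\mathbf e_x$ and a real unit spinor. The Gross-Pitaevskii (GP) equation then gives, up to an overall phase,

$$\chi(t)=\sum_{\alpha=\pm}c_\alpha e^{-i\varepsilon_\alpha(q)t}\phi_\alpha(q),\qquad c_\pm\in\mathbb R.\tag{3}$$

Let $b_{\mathbf k}$ be the spinor of annihilation operators at momentum $q\mathbf e_x+\mathbf k$, with the same phase removed. The self-consistent equations are

$$i\dot b_{\mathbf k}=h(q\mathbf e_x+\mathbf k)b_{\mathbf k}+\Delta(t)\,\chi\,(\chi^\dagger b_{\mathbf k}+\chi^Tb^\dagger_{-\mathbf k}),\tag{4}$$

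$$\Delta(t)=gn_0(t),\qquad n_0(t)=n-\int_{\mathbf k}n_{\mathbf k}(t).\tag{5}$$

Here $n_{\mathbf k}$ is the occupation summed over spin, and $\int_{\mathbf k}=\int_{k<\Lambda}d^3k/(2\pi)^3$ with an arbitrary finite cutoff $\Lambda$. The initial fluctuations may be in any translation-invariant state with $n_0(0)>0$, such as the pre-quench Bogoliubov vacuum.

When the spinor is stationary, these are the equations of Ref. [5], with the chemical potential following $n_0(t)$. When $c_+c_-\neq0$, that work holds the spinor fixed. A fixed spinor does not solve the post-quench GP equation, so we use Eq. (3).

We expand $b_{\mathbf k}=\sum_\alpha a_{\alpha\mathbf k}e^{-i\varepsilon_\alpha(q)t}\phi_\alpha(q+k_x)$ and define $\Psi=(a_{+\mathbf k},a_{-\mathbf k},a^\dagger_{+,-\mathbf k},a^\dagger_{-,-\mathbf k})^T$. With $\tau_z=\mathrm{diag}(1,1,-1,-1)$, Eq. (4) becomes

$$i\tau_z\dot\Psi=\left[\lambda+\begin{pmatrix}E&0\\0&\tilde E\end{pmatrix}+\Delta\,ww^\dagger\right]\Psi,\qquad\lambda=k_\perp^2,\quad w=\begin{pmatrix}f\\\tilde f\end{pmatrix}.\tag{6}$$

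Here $E=\mathrm{diag}\,e_\alpha(k_x)$ and $\tilde E=\mathrm{diag}\,e_\alpha(-k_x)$, with $e_\alpha(k_x)=\varepsilon_\alpha(q+k_x)-\varepsilon_\alpha(q)$. The unit vectors $f$ and $\tilde f$ are

$$f(k_x,t)=\begin{pmatrix}c_+\cos\xi+c_-e^{i\omega t}\sin\xi\\c_-\cos\xi-c_+e^{-i\omega t}\sin\xi\end{pmatrix},\qquad\tilde f=\overline{f(-k_x,t)},\tag{7}$$

where $\xi=\vartheta(q+k_x)-\vartheta(q)$ and $\omega=\varepsilon_+(q)-\varepsilon_-(q)$.

The propagator $T(t,s)$ of Eq. (6) preserves $\tau_z$, and so has the standard decomposition

$$T=U\begin{pmatrix}\cosh r&\sinh r\\\sinh r&\cosh r\end{pmatrix}U',\qquad r=\mathrm{diag}(r_1,r_2),\quad r_1\ge r_2\ge0,\tag{8}$$

with block-diagonal unitaries $U,U'$. In particular, the operator norms are $\|T\|=\|T^{-1}\|=e^{r_1}$.

The covariance matrix $C_{ij}=\frac12\langle\{\Psi_i,\Psi_j^\dagger\}\rangle$ evolves as $C(t)=TC(0)T^\dagger$. Its trace is $n_{\mathbf k}+n_{-\mathbf k}+2$, and $\mathrm{tr}\,\tau_zC=n_{\mathbf k}-n_{-\mathbf k}$ is conserved. Since $\|[ww^\dagger,\tau_z]\|=2$, we have $|\partial_t\,\mathrm{tr}\,C|\le2\Delta\,\mathrm{tr}\,C$. With $\mathcal V=\int_{\mathbf k}1$, this gives

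$$|\dot n_0|\le K_0n_0,\qquad K_0=2g(n+\mathcal V).\tag{9}$$

The equations are locally Lipschitz for $C\in L^1$, and Eq. (9) keeps $n_0$ positive. They therefore have a unique global solution, with $0<\Delta\le\Delta_0\equiv gn$.

The uncertainty relations $C\pm\tau_z/2\ge0$ imply $C>0$ and $\tau_zC^{-1}\tau_z\le4C$. Hence $\|T(t,0)\|^2\le4\,\mathrm{tr}\,C(0)\,\mathrm{tr}\,C(t)$, and number conservation yields the basic constraint

$$\int_{\mathbf k}\|T(t,0)\|\le4(n+\mathcal V)\qquad\text{for all }t.\tag{10}$$

Below, $K$ denotes a positive constant that may change from line to line.

## III. Analytical results

### A. Raman coupling as the quench parameter

We call a quench *open* if one of the following holds:

- **(N)** The condensate is in the lower branch with negative effective mass: $c_+=0$ and $\varepsilon_-''(q)<0$.
- **(P)** The condensate precesses between two branches with different group velocities: $c_+c_-\ne0$ and $\varepsilon_+'(q)\ne\varepsilon_-'(q)$.

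We call it *closed* if $c_+=0$ and $q$ is a global minimum of $\varepsilon_-$.

For $\delta=0$, every quench $\Omega_i\to\Omega_f$ from the plane-wave ground state belongs to one of these classes.

If $\Omega_i\ge4$, then $q=0$ and the spinor does not depend on $\Omega$. Since $\varepsilon_-''(0)=2-8/\Omega_f$, the quench is of type (N) for $\Omega_f<4$ and closed for $\Omega_f\ge4$.

If $\Omega_i<4$, then $q^2=1-\Omega_i^2/16\neq0$, so the two group velocities differ. Any change of $\Omega$ rotates the eigenvectors at $q$, and the quench is of type (P). A pure interaction quench is closed.

**Theorem 1.** *After an open quench, for any $g>0$, $n>0$ and $\Lambda<\infty$:*

1. *$n_0(t)\to0$ as $t\to\infty$.*
2. *$\int_0^\infty n_0(t)^2\,dt<\infty$. In particular, the average of $n_0$ over $[0,t]$ is $o(t^{-1/2})$.*
3. *$n_{\mathbf k}(t)$ converges in measure to a time-independent distribution.*

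*At $\delta=0$ this applies whenever $\Omega_f\ne\Omega_i$ and $\min(\Omega_i,\Omega_f)<4E_r$.*

The three Raman quenches plotted in Ref. [5], $\Omega/E_r=6\to2$, $2\to6$ and $2\to3$, are all open. For $6\to2$ the spinor is stationary, so the treatment of the spinor plays no role, and the reported plateau can only be a transient.

The proof of part 1 has three steps.

- Equation (10) forces every late-time limit of $\Delta(t)$ to be reflectionless (Appendix A).
- A reflectionless limit has zero time average, since otherwise long-wavelength modes would be unstable (Appendix B). In case (P) this is a counterflow instability [17] between the two branches, with rate $|c_+c_-(\varepsilon_+'-\varepsilon_-')k_x|$ for $|k_x|\ll k_\perp\to0$.
- A reflectionless limit cannot grow out of a long quiet period. This excludes rare revivals of the condensate (Appendix B).

These steps use only $0\le\Delta\le\Delta_0$ and the boundedness of the depletion in some ball around $\mathbf k=0$. They give $\int_{t-1}^t\Delta\,ds\to0$ for any rule that determines $\Delta(t)$, including any solution without a cutoff that has $0\le n_0\le n$. Parts 2 and 3 are proved in Appendix C.

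### B. Time scale of the depletion

Bogoliubov theory is a controlled approximation in the dilute limit. We take this limit by sending $g\to0$ with $\Delta_0=gn$, $\Lambda$ and $C(0)$ fixed, so that the gas parameter satisfies $\sqrt{na^3}\propto g$.

**Theorem 2.** *For an open quench there are constants $\eta,K>0$ such that, for small $g$, the first time $t_\eta$ at which $n_0/n=1-\eta$ satisfies*

$$K^{-1}\ln(1/g)\le t_\eta\le K\ln(1/g).$$

The proof is in Appendix D. The constant $\eta$ can be taken as small as desired, so the steady state already fails while the depletion is small.

## IV. Generalized Gibbs ensemble

For a closed quench, the substitution $a_+\to e^{i\omega t}a_+$ removes the time dependence of $w$ and replaces $e_+$ by $e_++\omega$. Let $H$ be the resulting matrix in Eq. (6) at $\Delta=\Delta_0$. It satisfies

$$H\ge\mathfrak e_{\mathbf k}\equiv k_\perp^2+\min_\pm e_-(\pm k_x).$$

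The function $e_-\ge0$ has only isolated zeros of finite order, so $\int_{\mathbf k}1/\mathfrak e_{\mathbf k}<\infty$.

Let $\nu_{\mathbf k\pm}$ and $\hat N_{\mathbf k\pm}$ be the frequencies and number operators of the quasi-particles of $H$. Following Refs. [3,5], the GGE is proportional to $\exp(-\sum\nu\hat N/\Theta)$, with two branches of temperatures

$$\Theta_{\mathbf k\pm}=\frac{\nu_{\mathbf k\pm}}{\ln\left(1+1/\langle\hat N_{\mathbf k\pm}\rangle_{t=0}\right)}.$$

We denote its momentum distribution by $n^G_{\mathbf k}$.

**Theorem 3.** *Consider a closed quench for which $\mathrm{tr}[HC(0)]$ is bounded in $\mathbf k$. In the dilute limit, $1-n_0/n\le Kg$ for $t\le1/(Kg)$, and*

$$\int_{\mathbf k}\Big|\frac1t\int_0^tn_{\mathbf k}(s)\,ds-n_{\mathbf k}^G\Big|\to0\qquad\text{as }t\to\infty,\ gt\to0.$$

The hypothesis holds for an ideal condensate, where $C(0)=1/2$. For the vacuum of a pre-quench matrix $H^i$, the trace $\mathrm{tr}[H^iC(0)]$ is half the sum of the absolute frequencies, so it suffices that $H\le KH^i$. This is true for interaction quenches from $g_i>0$. It is also true for $\delta=0$, $\Omega_i>4$, $\Omega_f\ge4$, because $h+\Omega/2$ equals its nonnegative value at $\Omega=4$ plus $(\Omega-4)(1+\sigma_x)/2$.

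*Proof.* The matrix $Y=H^{1/2}T(t,0)H^{-1/2}$ obeys

$$i\dot Y=\left[H^{1/2}\tau_zH^{1/2}+(\Delta-\Delta_0)H^{1/2}\tau_zww^\dagger H^{-1/2}\right]Y.$$

The first term is Hermitian and generates a unitary $Y_0$. The second has norm at most $K|\Delta-\Delta_0|$, because $\Delta_0ww^\dagger\le H$. Thus $\|Y-Y_0\|\le e^J-1$, with $J=K\int_0^t|\Delta-\Delta_0|\,ds$. Moreover,

$$\mathrm{tr}\,C(t)\le\|Y\|^2\,\mathrm{tr}[HC(0)]/\mathfrak e_{\mathbf k}.$$

As long as $J\le1$, this gives $n-n_0\le K$, and hence $J\le Kgt$. By continuity, these bounds hold up to a time of order $1/g$. They also show that $n_{\mathbf k}(t)$ differs from its value for $\Delta\equiv\Delta_0$ by at most $Kgt/\mathfrak e_{\mathbf k}$.

For $k_x\ne0$, both diagonal blocks of $H$ have nonzero off-diagonal entries, so the four eigenvalues of $\tau_zH$ are distinct at large $\lambda$. Their discriminant is a polynomial in $\lambda$, so they are distinct for almost every $\mathbf k$. Time averaging at $\Delta\equiv\Delta_0$ therefore removes all off-diagonal quasi-particle correlations and leaves $n^G_{\mathbf k}$. Dominated convergence, with bound $K/\mathfrak e_{\mathbf k}$, completes the proof. ∎

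## V. Conclusion

Within self-consistent Bogoliubov theory, the fate of a quenched spin-orbit coupled condensate depends on a simple kinematic condition. After an open quench, the condensate disappears at every interaction strength. After a closed quench, a dilute gas follows the two-branch GGE on times $1\ll t\ll1/g$.

Our theorems concern Eqs. (4) and (5), which are not a controlled approximation to the many-body dynamics once the depletion is large. We have not determined the infinite-time limit for closed quenches, or whether some of the atoms concentrate on a set of momenta of measure zero after an open quench. Interactions that break SU(2) symmetry and quenches from the stripe phase are natural next problems.

## Appendix A: Late-time limits are reflectionless

Fix $k_x$ and let $\lambda$ be complex, with $y=\mathrm{Im}\,\lambda$. A two-dimensional space of solutions $\Psi=(a,za)^T$ of Eq. (6) is described by a $2\times2$ matrix $z$ obeying

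$$\dot z=2i\lambda z+i(\tilde Ez+zE)+i\Delta(\tilde f+zf)(f^\dagger+\tilde f^\dagger z).\tag{A1}$$

Its flow is $T\cdot z=(T_{21}+T_{22}z)(T_{11}+T_{12}z)^{-1}$. Since $\partial_t(\Psi^\dagger\tau_z\Psi)=2y|\Psi|^2$, the ball $\|z\|\le1$ is invariant forward in time for $y\ge0$, and backward for $y\le0$.

On this ball, the last term of Eq. (A1) has norm and Lipschitz constant at most $4\Delta$. The flow in the invariant direction therefore contracts exponentially when $|y|>2\Delta_0$. A solution that stays in the ball for all real times satisfies

$$\|z(t)\|\le4\int_{-\infty}^te^{-2y(t-s)}\Delta(s)\,ds\quad(y>0),\qquad\|z(t)\|\le\frac{2\Delta_0}{|y|}\quad(y\neq0).\tag{A2}$$

Define the convex function $L(z)=[(1+\|z\|)/(1-\|z\|)]^{1/2}$. For real $\lambda$, Eq. (8) gives

$$\|T\|=L(T\cdot0),\qquad\|T\|\le L(z)\,L(T\cdot z).\tag{A3}$$

For the inequality, write $z=T_1\cdot0$ and $T\cdot z=T_2\cdot0$ with $T_1,T_2$ of the form (8). Then $T_2^{-1}TT_1$ fixes $0$ and is unitary.

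Let $I=(0,\Lambda^2/2)$. Since $d^2k_\perp=\pi\,d\lambda$, Eq. (10) and Fatou's lemma show that almost every $|k_x|<\Lambda/2$ satisfies

$$\liminf_{t\to\infty}\int_I\|T(t,0)\|\,d\lambda<\infty.\tag{A4}$$

We call such $k_x$ *regular*.

A *late-time limit* is a weak-* limit $\Delta_\infty$ of $\Delta(t_j+\cdot)$, where $t_j\to\infty$ and $e^{i\omega t_j}$ converges. Every sequence $t_j\to\infty$ has such a subsequence. In the limiting equation, $\omega t$ is shifted by a constant phase. This phase plays no role below, and we suppress it.

**Lemma 1.** *For every late-time limit and every regular $k_x$, the limiting Eq. (A1) has a solution $z(\lambda,t)$, $t\in\mathbb R$, with $\|z\|\le1$, which is analytic in $\lambda$ on $\mathcal D=\{\mathrm{Im}\,\lambda\neq0\}\cup I$.*

*Proof.* We use the following standard fact. If uniformly bounded analytic functions on a half-plane converge on an open subset, then they converge locally uniformly, and their boundary values converge weak-*. This follows from Vitali's theorem and the Poisson formula.

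For $y\ge0$, define $z^P(t)=T(t,0)\cdot0$. For $y<0$, define $z^F(t)=\lim_{t'\to\infty}T(t,t')\cdot0$. The limit exists by contraction for $y<-2\Delta_0$, and hence for all $y<0$.

Let $\zeta(\lambda)$ be the boundary value of $z^F(0)$. It is the weak-* limit of $T(0,t')\cdot0$. Convexity of $L$, together with Eqs. (A3) and (A4), gives $\int_IL(\zeta)\,d\lambda<\infty$. Thus $\|\zeta\|<1$ almost everywhere on $I$. The boundary value of $z^F(t)$ is $T(t,0)\cdot\zeta$.

We claim that

$$T(t,0)\cdot\zeta-z^P(t)\rightharpoonup0\quad\text{in }L^2(I)\text{ as }t\to\infty.\tag{A5}$$

If $\zeta$ is replaced by a constant matrix in the open ball, this follows from contraction for $y>2\Delta_0$ and the fact above. It then holds for simple functions with values in the open ball.

The maps $\zeta\mapsto T(t,0)\cdot\zeta$ are holomorphic and bounded by one. By Cauchy's estimate, they are uniformly Lipschitz on each smaller ball. We approximate $\zeta$ uniformly by simple functions on the set $\{\|\zeta\|\le1-\eta\}$ and let $\eta\to0$. This proves Eq. (A5).

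By the theorems of Montel and Arzelà-Ascoli, along a subsequence $z^P(t_j+t)$ and $z^F(t_j+t)$ converge locally uniformly in $(\lambda,t)$ in their half-planes. The limits solve the limiting Eq. (A1). By Eq. (A5), their boundary values agree almost everywhere on $I$. Being bounded, they join into one analytic function on $\mathcal D$. The integrated form of Eq. (A1) extends to $I$ by continuity. ∎

The map $\lambda\mapsto[\lambda/(\Lambda^2/2-\lambda)]^{1/2}$ takes $\mathcal D$ into the right half-plane, omitting only the two points $\pm i$ on its boundary from the closure argument, and is conformal onto that half-plane. The hyperbolic distance in $\mathcal D$ from $4i\Delta_0$ to a small $\lambda=k_\perp^2$ is therefore $\ln(1/k_\perp)+O(1)$. At $\lambda=4i\Delta_0$, Eq. (A2) gives $\|z\|\le1/2$.

Applying the Schwarz-Pick lemma to $u^\dagger zv$, for unit vectors $u$ and $v$, gives $L(z)^2\le K/k_\perp$. By Eq. (A3), the propagator of every late-time limit obeys

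$$\|T(t,s)\|\le K/k_\perp\qquad\text{for all }t,s\text{ and small }k_\perp.\tag{A6}$$

The constant is independent of $k_x$, so the bound extends to all $|k_x|<\Lambda/2$ by continuity.

## Appendix B: Vanishing of the condensate fraction

**Lemma 2.** *After an open quench, every late-time limit satisfies $\ell^{-1}\int_0^\ell\Delta_\infty\,dt\to0$ as $\ell\to\infty$.*

*Proof.* Suppose that the averages stay above a positive constant along $\ell_j\to\infty$. Take weak-* limits on $0<u<1$ of $\Delta_\infty(t)\cos^l\omega t$ at $t=\ell_ju$, for $l=0,1,2$. The limit for $l=0$ is nonzero. We magnify around a common Lebesgue point at which it is positive, and take a diagonal sequence. This yields $s_j$ and $\kappa_j\to0$ such that, with $t=s_j+u/\kappa_j$,

$$\Delta_\infty(t)\cos^l\omega t\rightharpoonup D_l\quad\text{on }u>0,$$

where the $D_l$ are constants and $D_0>0$.

Set $k_\perp=\kappa$ and $k_x=\beta\kappa$ with $\beta>0$ fixed, and write

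$$\Psi=\tfrac12(\theta+\kappa\rho,\,-\theta+\kappa\rho)^T,\qquad\theta,\rho\in\mathbb C^2.$$

Define $c=(c_+,c_-)^T$, $d=(c_-,-c_+)^T$, $\gamma=\vartheta'(q)$, $V=\mathrm{diag}\,\varepsilon_\alpha'(q)$ and $S=\frac12\mathrm{diag}\,\varepsilon''_\alpha(q)$. Subscripts $c,d$ denote components along $c,d$. Equation (7) gives

$$f+\tilde f=2c+O(\kappa),\qquad f-\tilde f=2\beta\kappa\gamma\cos(\omega t)\,d+O(\kappa^2),$$

and therefore $w^\dagger\Psi=\kappa[\rho_c+\beta\gamma\cos(\omega t)\,\theta_d+O(\kappa)]$.

In the variables $(\rho,\theta,u)$, the coefficients of Eq. (6) are bounded and converge weak-* along $\kappa_j$. Its solutions thus converge, uniformly on bounded intervals, to those of

$$\begin{aligned}i\partial_u\rho&=(1+\beta^2S)\theta+\beta V\rho+2\beta\gamma(D_1\rho_c+\beta\gamma D_2\theta_d)\,d,\\i\partial_u\theta&=\beta V\theta+2(D_0\rho_c+\beta\gamma D_1\theta_d)\,c.\end{aligned}\tag{B1}$$

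If $\theta(0)=0$, then initially $|\Psi|=O(\kappa)$. Equation (A6) therefore implies that $\theta(u)$ is bounded on $u>0$. We show that this is false for a suitable $\beta$.

*Case (N).* Here $\theta_+$ remains zero. The pair $(\rho_-,\theta_-)$ then obeys a closed system, with frequencies given by

$$(\nu-\beta\varepsilon_-')^2=2D_0\left(1+\tfrac12\beta^2\varepsilon_-''\right).$$

For large $\beta$ the right side is negative, and $\theta_-$ grows exponentially when $\rho_-(0)\neq0$.

*Case (P).* Take $\rho(0)=-id$, and consider the Laplace transforms $\hat X(\nu)=\int_0^\infty e^{i\nu u}X\,du$, which are rational in $\nu$. Put $\nu=\beta x$, $\hat\rho_d=X_1/\beta$ and $\hat\rho_c=\beta X_2$, and divide the equations for $\theta$ by $\beta$. As $\beta\to0$, the linear system tends to

$$\hat\theta_c+V_{cd}X_1=0,\qquad(x-V_{dd})X_1-\hat\theta_d=1,\qquad(x-V_{dd})\hat\theta_d=V_{cd}\hat\theta_c,$$

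$$(x-V_{cc})\hat\theta_c-(V_{cd}+2\gamma D_1)\hat\theta_d=2D_0X_2.$$

The last equation determines $X_2$, and the others give

$$\hat\theta_d=-\frac{V_{cd}^2}{(x-V_{dd})^2+V_{cd}^2},\qquad V_{cd}=c_+c_-(\varepsilon_+'-\varepsilon_-')\ne0.$$

The convergence is uniform on a small circle around the pole $x=V_{dd}+i|V_{cd}|$. For small $\beta$, the function $\hat\theta_d$ therefore has a pole in the upper half-plane, and $\theta$ is unbounded. ∎

We next select a resonant pair channel. Take $(\alpha,\alpha')=(-,-)$ in case (N) and $(\alpha,\alpha')=(-,+)$ in case (P), and define

$$\lambda_*=-\tfrac12[e_\alpha(-k_x)+e_{\alpha'}(k_x)],\qquad B(t)=\tilde f_\alpha\bar f_{\alpha'},\qquad B_0=c_\alpha c_{\alpha'}\neq0.$$

To leading order, $\lambda_*=-\varepsilon_-''k_x^2/2$ in case (N), and $\lambda_*=-(\varepsilon_+'-\varepsilon_-')k_x/2$ in case (P). Also $B=B_0+O(k_x)$ uniformly in $t$. We can therefore fix a small regular $k_x$ and an $R>0$ such that

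$$[\lambda_*-R,\lambda_*+R]\subset I,\qquad|B(t)/B_0-1|\le1/8.\tag{B2}$$

**Lemma 3.** *There is $\eta_0>0$ with the following property. If a late-time limit satisfies $\int_{t-1}^t\Delta_\infty\,ds\le\eta_0$ for all $t\le0$, then $\Delta_\infty=0$ almost everywhere on $t<0$.*

*Proof.* Let $z$ be the solution from Lemma 1, and consider $t\le0$. By Eq. (A2), $\|z\|\le5\eta_0$ for $\mathrm{Im}\,\lambda\ge1$. By Montel's theorem, $z$ is then uniformly small on any given compact subset of $\mathcal D$ when $\eta_0$ is small. It is also small at large $|\mathrm{Im}\,\lambda|$, again by Eq. (A2). We can thus choose $\eta_0$ so that $\|z\|\le|B_0|/24$ throughout the strip $|\mathrm{Re}\,\lambda-\lambda_*|\le R$.

Write $\lambda=\lambda_*+iy$, where $y$ is now complex with $|\mathrm{Im}\,y|\le R$. The entry $Z=z_{\alpha\alpha'}/(iB_0)$ obeys

$$\dot Z=-2yZ+\Delta_\infty(t)[1+\psi(y,t)].$$

Here $\psi$ is analytic in $y$, and $|\psi|\le1/8+3\|z\|/|B_0|\le1/4$. For $\mathrm{Re}\,y>0$,

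$$Z(y,0)=\int_{-\infty}^0e^{2ys}\Delta_\infty(s)[1+\psi(y,s)]\,ds.\tag{B3}$$

The left side is analytic in the whole strip and bounded by a constant $K$.

Let $y_*\le0$ be the infimum of the real $y$ for which $\int_{-\infty}^0e^{2ys}\Delta_\infty\,ds$ converges. By analytic continuation, Eq. (B3) holds for $\mathrm{Re}\,y>y_*$.

Suppose that $y_*$ is finite. Set $y_0=y_*+R/4$ and

$$\mu_j=\frac1{j!}\int_{-\infty}^0(2|s|)^je^{2y_0s}\Delta_\infty(s)\,ds<\infty.$$

We compare Taylor coefficients of Eq. (B3) at $y_0$. Cauchy's estimates for $Z$ and $\psi$, together with $\Delta_\infty\ge0$, give

$$\mu_j\le KR^{-j}+\frac14\sum_{l=0}^jR^{-l}\mu_{j-l}.$$

The partial sums $\Sigma_N=\sum_{j\le N}(R/2)^j\mu_j$ thus satisfy $\Sigma_N\le2K+\Sigma_N/2$. Letting $N\to\infty$, we obtain

$$\int_{-\infty}^0e^{2(y_0-R/2)s}\Delta_\infty\,ds\le4K.$$

This is impossible, because $y_0-R/2<y_*$.

Hence $y_*=-\infty$. The real part of Eq. (B3) now gives $\frac34\int_{-\infty}^0e^{2ys}\Delta_\infty\,ds\le K$ for every real $y$. Sending $y\to-\infty$ proves the lemma. ∎

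*Proof of Theorem 1, part 1.* Let $M(t)=\int_{t-1}^t\Delta\,ds$, and suppose that $\limsup M>\eta$ for some $0<\eta\le\eta_0$. By Lemma 2, any late-time limit has arbitrarily long intervals on which its integral is less than $\eta$. Hence there are arbitrarily late and arbitrarily long intervals on which $M<\eta$.

Let $t_j$ be the first time after the $j$th such interval at which $M=\eta$. A late-time limit along $t_j$ satisfies the hypothesis of Lemma 3, but has $\int_{-1}^0\Delta_\infty\,ds=\eta$. This contradiction shows that $M\to0$. Since $\Delta$ is Lipschitz by Eq. (9), it follows that $\Delta\to0$. ∎

## Appendix C: Decay rate and momentum distribution

Fix $s<t$, and let $z$ solve the original Eq. (A1) with $z(s)=0$. For $y=\mathrm{Im}\,\lambda\ge0$, Liouville's formula gives

$$F(\lambda)\equiv\ln|\det T_{11}(t,s)|-2y(t-s)=\int_s^t\Delta\,\mathrm{Im}(\tilde f^\dagger zf)\,dt'.$$

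The function $F$ is bounded and harmonic, so it is the Poisson integral of its boundary values. By Eq. (8), on the real axis

$$0\le\ln\cosh\ln\|T\|\le F\le2\ln\|T\|.\tag{C1}$$

Let $W=\int_s^t\Delta^2dt'$, and suppose that $\Delta\le\eta$ on $[s,t]$. Then $\|z\|\le2\eta/y$. The part of the last term of Eq. (A1) that contains $z$ has norm at most $3\Delta\|z\|$. Duhamel's formula therefore gives $|F-Q|\le3\eta W/y^2$, where

$$Q=\sum_{\sigma\sigma'}\mathrm{Re}\iint_{s<t''<t'<t}\overline{G_{\sigma\sigma'}(t')}\,G_{\sigma\sigma'}(t'')\,e^{i(2\lambda+\tilde E_\sigma+E_{\sigma'})(t'-t'')}\,dt''dt'$$

and $G_{\sigma\sigma'}=\Delta\tilde f_\sigma\bar f_{\sigma'}$. As $y\to\infty$, we have $yQ\to W/2$. Comparison with the Poisson formula yields the nonlinear Plancherel identity

$$\int_{\mathbb R}F\,d\lambda=\frac\pi2W.\tag{C2}$$

*Proof of part 2.* Take $k_x$ as in Eq. (B2), and $\lambda=\lambda_*+iy$ with $y\le1$. Each term of $Q$ is nonnegative, because $e^{-2y|t'-t''|}$ is a positive-definite kernel. We keep only the resonant term, for which $\mathrm{Re}\,\overline{B(t')}B(t'')\ge B_0^2/2$. By Eq. (9), for $t-s\ge2$,

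$$Q\ge K_1W,\qquad K_1=\tfrac14B_0^2e^{-2-K_0}.$$

On the other hand, the Poisson formula and Eq. (C2) give

$$F(\lambda_*+iy)\le\frac1{\pi y}\int_IF\,d\lambda+\frac{y}{2R^2}W.$$

Combining these estimates,

$$\left(K_1-\frac y{2R^2}-\frac{3\eta}{y^2}\right)W\le\frac1{\pi y}\int_IF\,d\lambda.$$

We choose $y$ and then $\eta$ small enough that the bracket is positive. By part 1, we can choose $s$ so that $\Delta\le\eta$ at all later times. By Eqs. (C1) and (A4), the right side stays bounded along a sequence $t\to\infty$. Hence $\int_s^\infty\Delta^2dt'<\infty$. The statement on time averages follows from the Cauchy-Schwarz inequality. ∎

*Proof of part 3.* Equations (C1) and (C2) hold for every $k_x$, so

$$\int_{\mathbf k}\ln\cosh\ln\|T(t,s)\|\le K\int_s^\infty\Delta^2dt'.$$

By Jensen's inequality, $\int_{\mathbf k}\ln\|T(t,s)\|\to0$ as $s\to\infty$, uniformly in $t\ge s$. Since

$$|\ln\mathrm{tr}\,C(t)-\ln\mathrm{tr}\,C(s)|\le2\ln\|T(t,s)\|,$$

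the function $\ln(n_{\mathbf k}+n_{-\mathbf k}+2)$ converges in $L^1$. As $n_{\mathbf k}-n_{-\mathbf k}$ is conserved, $n_{\mathbf k}$ converges in measure. ∎

## Appendix D: Depletion time in the dilute limit

The inequality $\mathrm{tr}\,C(t)\le e^{2\Delta_0t}\,\mathrm{tr}\,C(0)$ gives $n-n_0\le Ke^{2\Delta_0t}$. Since $n=\Delta_0/g$, this proves the lower bound in Theorem 2.

For the upper bound, first take $\Delta\equiv\Delta_0$. Equation (6) is then periodic in time. Its long-wavelength limit is Eq. (B1), with $(D_0,D_1,D_2)=(\Delta_0,0,\Delta_0/2)$, which has an exponentially growing solution for a suitable $\beta$. We compare the two propagators over a whole number of periods of total length $1/\kappa+O(1)$. For small $\kappa$, this shows that Eq. (6) has a Floquet multiplier outside the unit circle.

Choose $\Gamma>0$ below the largest Floquet growth rate and different from all the others. The equation for $e^{-\Gamma t}\Psi$ has an exponential dichotomy with a nontrivial growing subspace. Such a dichotomy persists, with uniform constants, under perturbations of the coefficients that are uniformly small in time [18].

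There are thus an $\eta>0$ and an open set of momenta on which $\|T(t,0)\|\ge K^{-1}e^{\Gamma t}$ as long as $|\Delta-\Delta_0|\le\eta\Delta_0$. Equation (10) then gives $e^{\Gamma t_\eta}\le K(n+\mathcal V)$, which is the upper bound. ∎
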